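\documentclass[12pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Kess}{K_{\mathrm{ess}}}
\newcommand{\tR}{\tau_{\mathcal{R}}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\diml}{\dim_{\mathrm{loc}}}
\newcommand{\dimll}{\underline{\dim}_{\mathrm{loc}}}
\newcommand{\dimul}{\overline{\dim}_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
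\DeclareMathOperator{\tg}{tg}

\begin{document}
\title[The multifractal formalism on the essential class]{A Short Proof of the Multifractal Formalism on the Essential Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 28A80, Secondary 37C45}

\begin{abstract}
Let $\mu$ be a self-similar measure in $\R$ satisfying the weak separation condition.
Building on a theorem of Feng and Lau, Rutar proved the complete multifractal formalism for the restriction of $\mu$ to any weakly regular finite union of essential net intervals.
We give a short, self-contained proof of the full result.
It does not use the Feng--Lau theorem, products of matrices, or derivatives of the $L^q$-spectrum.
Instead, a scalar inequality produces strongly separated subsystems on which $\mu$ is almost multiplicative.
The limiting exponents of these subsystems form a compact convex subset of the plane, from which both the $L^q$-spectrum and the dimension spectrum can be read off.
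\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider an iterated function system (IFS) of finitely many maps $S_i(x)=r_ix+d_i$, $i\in\cI$, with $0<|r_i|<1$, together with positive probabilities $p_i$.
These data determine a \emph{self-similar measure}, namely the Borel probability measure satisfying
\[
    \mu=\sum_{i\in\cI}p_i\,\mu\circ S_i^{-1}.
\]
Its support is the attractor $K$ of the IFS.
We exclude the case where $K$ is a point, and choose coordinates in which the convex hull of $K$ is $[0,1]$.

Multifractal analysis compares two descriptions of how unevenly a measure is spread.
Let $\lambda$ be a finite Borel measure with compact support.
The first description uses the \emph{local dimension}
\[
    \diml\lambda(x)=\lim_{t\to0}\frac{\log\lambda(B(x,t))}{\log t},\qquad x\in\supp\lambda,
\]
and the corresponding lower and upper limits $\dimll$ and $\dimul$.
Write $K(\lambda,\alpha)$ for the set of points where the limit exists and equals $\alpha$, and put $D(\lambda)=\{\alpha\in\R:K(\lambda,\alpha)\neq\emptyset\}$.
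The second description uses \emph{$t$-packings}, that is, non-empty families of disjoint closed balls of radius $t$.
The \emph{$L^q$-spectrum} of $\lambda$ on an open set $V$ is
\[
    \tau_V(\lambda,q)=\liminf_{t\to0}\frac{\log\sup\sum_j\lambda(B_j)^q}{\log t},
\]
where the supremum runs over $t$-packings $\{B_j\}$ centred in $\supp\lambda$ and contained in $V$.
We drop the subscript when $V=\R$.

The measure $\lambda$ satisfies the \emph{complete multifractal formalism} if
\[
    D(\lambda)=[\alpha_{\min},\alpha_{\max}],\quad\text{where}\quad
    \alpha_{\min}=\lim_{q\to+\infty}\frac{\tau(\lambda,q)}{q},\quad
    \alpha_{\max}=\lim_{q\to-\infty}\frac{\tau(\lambda,q)}{q},
\]
and if, for every $\alpha$ in this interval,
\[
    \dimH K(\lambda,\alpha)=\tau^*(\lambda,\alpha):=\inf_{q\in\R}\{q\alpha-\tau(\lambda,q)\}.
\]
For self-similar measures this is classical under the strong separation and open set conditions \cite{CM,AP}.

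\subsection{Overlaps and weak separation}
The weak separation condition of Lau and Ngai \cite{LN} permits exact overlaps, but bounds the number of distinct maps which are seen at a given place and scale; see \eqref{e:wsc}.
It does not imply the formalism, as the three-fold convolution of the Cantor measure shows \cite{HL}.
The obstruction comes from points near which the measure is exceptionally small, and one can hope to remove it by restricting the measure.

Feng \cite{Fe09} did this for equicontractive systems of finite type.
Feng and Lau \cite{FL} then proved, under the weak separation condition alone, that the formalism holds on an open ball where the overlap is maximal.
Their argument passes through products of non-negative matrices, a quasi-product property, counting estimates and a Moran construction.

Rutar \cite{Ru} extended the net intervals and transition graphs of \cite{Fe03,HHM,HHR} to arbitrary systems on the line, and carried the Feng--Lau theorem over to the essential class of the graph.
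His proof takes that theorem as an input.
It also uses transition matrices, a spectral radius formula at periodic points, and the Ahlfors regularity of $K$.
He remarks that a direct proof is possible, along lines close to those of Feng and Lau.
A later symbolic approach \cite{Ru2} reaches beyond the essential class, but assumes that the graph is finite.

\subsection{The main result and its proof}
Call a set $X\subseteq\R$ \emph{weakly regular} if there is $\epsilon\in(0,1)$ such that, for all small $t$, the set $X$ meets $B(x,t)\setminus B(x,\epsilon t)$ for every $x\in X$.
Essential net intervals, the set $\Kess$ of interior essential points, and periodic points are defined in Section~\ref{s:net}.
We prove \cite[Thm.~1.2]{Ru} in the complete form given in \cite[\S4.4]{Ru}.

\begin{theorem}\label{t:main}
Let $\mu$ be a self-similar measure whose IFS satisfies the weak separation condition.
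Let $E=\Delta_1\cup\cdots\cup\Delta_n$ be a union of essential net intervals such that $E\cap K$ is weakly regular, and put $\nu=\mu|_E$.
Then:
\begin{enumerate}
    \item $\nu$ satisfies the complete multifractal formalism;
    \item the local dimensions of $\mu$ at the periodic points of $\Kess$ form a dense subset of $D(\nu)$;
    \item we have
    \begin{align*}
        D(\nu)&=\{\diml\mu(x):x\in\Kess\text{ and the limit exists}\}\\
              &=\{\dimll\mu(x):x\in\Kess\}=\{\dimul\mu(x):x\in\Kess\}.
    \end{align*}
\end{enumerate}
Moreover, $\tau(\nu,\cdot)$ is independent of $E$, and $\tau(\nu,q)=\tau(\mu,q)$ for $q\geq0$.
\end{theorem}

The proof works on one interval $U$ of maximal overlap.
Lemma~\ref{l:product} shows that any composition $g$ of the $S_i$ can be replaced by a map $h$ of comparable ratio for which $\mu(hA)\asymp\mu(gU)\mu(A)$, uniformly in $A\subseteq U$.
We collect such maps into \emph{blocks}: separated families of $r^{-s}$ maps of ratio $r$, each multiplying $\mu$ by about $r^\alpha$.
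Blocks can be composed, so the limiting pairs $(\alpha,s)$ form a compact convex set $\cR$.

Two facts about $\cR$ then suffice.
By the pigeonhole principle, a packing yields a block which accounts for its $q$th moment sum.
By concatenating blocks, each $(\alpha,s)\in\cR$ yields a set of dimension at least $s$ on which the local dimension is $\alpha$.
Together with the standard upper bound, these give
\[
    \tau(\nu,q)=\min_{(\alpha,s)\in\cR}(q\alpha-s),\qquad
    \dimH K(\nu,\alpha)=\max\{s:(\alpha,s)\in\cR\}.
\]
Since $\cR$ is closed and convex by construction, phase transitions and the endpoints $\alpha_{\min},\alpha_{\max}$ need no separate treatment.
The periodic points required in (ii) are simply fixed points of maps in blocks.

\subsection{Sources and scope}
The theorem is Rutar's, and the closest earlier argument is that of Feng and Lau.
Lemma~\ref{l:product} is a scalar form of their quasi-product property.
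The use of a region of maximal overlap, and of the heaviest map meeting a ball, also follows \cite{FL,Ru}.
Lemmas~\ref{l:copy} and~\ref{l:max} are versions of facts in \cite{HHR,Ru}, and the shrinking of balls in Lemma~\ref{l:reg} is taken from \cite{Ru}.
We prove all of these here.

Extracting homogeneous separated subsystems by pigeonholing is a familiar device; see \cite{PS}, and see \cite{Ru3} for a treatment of the strongly separated case by types and duality.
Moran constructions with slowly changing parameters appear in \cite{FLW,FL,Fe12}.
Obtaining convexity from concatenation is the idea behind the subadditive proof of Cram\'er's theorem \cite[\S6.1]{DZ}.
Our contribution is the short route to Lemma~\ref{l:product} and the reduction of every assertion of the theorem to the set $\cR$.

We use only textbook facts without proof. The main ones are the following.
\begin{itemize}
    \item \emph{Mass distribution principle} \cite[Prop.~2.3]{Fa}. If $\lambda$ is a finite Borel measure, $F$ is a Borel set with $\lambda(F)>0$, and $\dimll\lambda\geq s$ on $F$, then $\dimH F\geq s$.
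    \item \emph{Biconjugation} \cite[Thm.~12.2]{Ro}. If $f\colon\R\to\R\cup\{-\infty\}$ is concave, upper semicontinuous and not identically $-\infty$, then $f^{**}=f$, where $f^*(q)=\inf_\alpha\{q\alpha-f(\alpha)\}$.
\end{itemize}

\subsection{Notation}
Balls $B(x,t)$ are closed, and $A^\circ$ is the interior of $A$.
For similarities $g,h$ we write $gh$ for the composition, $gA$ for the image of $A$, and $|g|$ for the absolute value of the ratio.
The relation $a\lesssim b$ means $a\leq Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.
The constant $C$ may depend on the IFS, the probabilities, $q$, and any net intervals which have been fixed.
All sets whose measure is taken are Borel.

\section{Net intervals and the transition graph}\label{s:net}
This section recalls the definitions from \cite{Ru} which are needed to state Theorem~\ref{t:main}.

\subsection{Generations}
For a word $\sigma=(i_1,\dots,i_k)$, put $S_\sigma=S_{i_1}\cdots S_{i_k}$, define $r_\sigma$ and $p_\sigma$ as the corresponding products, and let $\sigma^-=(i_1,\dots,i_{k-1})$.
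Let $\cS$ be the set of all the maps $S_\sigma$, including the identity.
For $0<t\leq1$ let
\[
    \Lambda_t=\{\sigma:|r_\sigma|<t\leq|r_{\sigma^-}|\},
\]
and for $t>1$ let $\Lambda_t$ consist of the empty word.
Set
\[
    \cS_t=\{S_\sigma:\sigma\in\Lambda_t\},\qquad \cS_t(A)=\{f\in\cS_t:fK\cap A\neq\emptyset\}.
\]
For $f\in\cS_t$, let $p_t(f)>0$ be the sum of $p_\sigma$ over the words $\sigma\in\Lambda_t$ with $S_\sigma=f$.
Iterating the definition of $\mu$ gives
\begin{equation}\label{e:inv}
    \mu(A)=\sum_{f\in\cS_t(A)}p_t(f)\,\mu(f^{-1}A).
\end{equation}
It also gives $\mu(S_\sigma A)\geq p_\sigma\mu(A)$. With $\beta=\max_i\log p_i/\log|r_i|$, we therefore have
\begin{equation}\label{e:beta}
    \mu(gA)\geq|g|^\beta\mu(A)\qquad(g\in\cS).
\end{equation}

If $y\in K$ and $t\leq1$, then $y\in fK$ for some $f\in\cS_t$, and this map satisfies
\begin{equation}\label{e:ball}
    f[0,1]\subseteq B(y,t),\qquad t\min_i|r_i|\leq|f|<t.
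\end{equation}
One of the points $f(0),f(1)\in K$ is at distance at least $|f|/2$ from $y$.
Hence $K$ is weakly regular, and in particular has no isolated points.
Taking $g=f^2$, we also see that any open set meeting $K$ contains $g[0,1]$ for some increasing $g\in\cS$ of arbitrarily small ratio.

\subsection{Neighbour sets and children}
The \emph{endpoints of generation $t$} are the points $f(0)$ and $f(1)$ with $f\in\cS_t$.
They persist as $t$ decreases, because $0,1\in\bigcup_iS_i\{0,1\}$.
A \emph{net interval of generation $t$} is a closed interval between consecutive endpoints whose interior meets $K$.
These intervals form a finite family $\cF_t$, which covers $K$ since $K$ has no isolated points.

For $\Delta\in\cF_t$, let $T_\Delta$ be the increasing similarity from $[0,1]$ onto $\Delta$.
The \emph{neighbour set} and \emph{transition generation} of $\Delta$ are
\[
    \cV(\Delta)=\{T_\Delta^{-1}f:f\in\cS_t(\Delta^\circ)\},\qquad
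    \tg(\Delta)=\max\{|f|:f\in\cS_t(\Delta^\circ)\}.
\]
We regard the neighbour set as part of the data of a net interval.
Neither $\Delta$ nor $\cV(\Delta)$ changes as the generation runs through $(\tg(\Delta),t]$.
The \emph{children} of $\Delta$ are the members of $\cF_{\tg(\Delta)}$ contained in $\Delta$.
In this way the net intervals form a locally finite tree rooted at $[0,1]$.
A net interval of later generation inside $\Delta$ is either $\Delta$ itself or a descendant of it.

\begin{lemma}\label{l:copy}
Suppose $\cV(\Delta)=\cV(\Delta')$, and let $\psi=T_{\Delta'}T_\Delta^{-1}$.
\begin{enumerate}
    \item We have $\mu(\psi A)\asymp\mu(A)$ for $A\subseteq\Delta^\circ$, with constants depending on $\Delta$ and $\Delta'$. In particular, on $\Delta^\circ$ the map $\psi$ preserves $K$ and the local dimensions of $\mu$.
    \item The map $\psi$ takes the children of $\Delta$ to the children of $\Delta'$ and preserves their neighbour sets.
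\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta\in\cF_t$.
For $A\subseteq(0,1)$, equation \eqref{e:inv} gives
\[
    \mu(T_\Delta A)=\sum_{f\in\cV(\Delta)}p_t(T_\Delta f)\,\mu(f^{-1}A).
\]
The same formula holds for $\Delta'$ with different positive coefficients, which proves (i).

The set $\cS_{\tg(\Delta)}(\Delta^\circ)$ is obtained from $\cS_t(\Delta^\circ)$ by replacing each map $f$ of largest ratio with those maps $fS_i$ for which $fS_iK$ meets $\Delta^\circ$.
The images of $0$, $1$ and $K$ under the resulting maps determine the children and their neighbour sets.
This procedure commutes with $\psi$, which proves (ii).
\end{proof}

\subsection{The transition graph}
The vertices of the \emph{transition graph} are the neighbour sets.
Each child $\Delta'$ of $\Delta$ gives an edge from $\cV(\Delta)$ to $\cV(\Delta')$, labelled by the position $T_\Delta^{-1}(\min\Delta')$.
By Lemma~\ref{l:copy}, the paths starting at $\cV(\Delta)$ correspond exactly to the chains of successive children starting at $\Delta$.

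An \emph{essential class} is a non-empty strongly connected set of vertices which no edge leaves.
A net interval is \emph{essential} if its neighbour set belongs to such a class. Its descendants are then essential too.

A \emph{symbolic representation} of $x\in K$ is the path given by an infinite chain of net intervals which starts at the root and whose members all contain $x$.
The set $\Kess$ of \emph{interior essential points} consists of those $x\in K$ all of whose representations enter an essential class.
A point is \emph{periodic} if all of its representations are eventually periodic.

\section{Consequences of the weak separation condition}
From now on we assume the \emph{weak separation condition}:
\begin{equation}\label{e:wsc}
    N:=\sup_{x\in\R,\ t>0}\#\cS_t(B(x,t))<\infty.
\end{equation}
The version with open balls used in \cite{Ru} is equivalent, since a closed ball is covered by two open balls of the same radius.

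\subsection{An interval of maximal overlap}
\begin{lemma}\label{l:max}
There are $t_0\leq1$ and $\Delta_0\in\cF_{t_0}$ such that, with $U=\Delta_0^\circ$ and $\Phi=\cS_{t_0}(U)$,
\[
    \cS_{|g|t_0}(gU)=g\Phi\quad\text{and}\quad g\Delta_0\in\cF_{|g|t_0}\qquad\text{for every }g\in\cS.
\]
In particular, $\cV(g\Delta_0)=\cV(\Delta_0)$ when $g$ is increasing.
\end{lemma}
\begin{proof}
For $t\leq1$ and $\Delta\in\cF_t$, say that $f\in\cS_t$ \emph{covers} $\Delta$ if $f[0,1]\supseteq\Delta$.
By \eqref{e:wsc}, at most $N$ maps cover $\Delta$.
Choose $t_0$ and $\Delta_0\in\cF_{t_0}$ to maximize this number, and let $\Psi$ be the set of maps covering $\Delta_0$.

Let $g\in\cS$ and $t=|g|t_0$.
Then $g\cS_{t_0}\subseteq\cS_t$.
So $g\Phi\subseteq\cS_t(gU)$, and both ends of $g\Delta_0$ are endpoints of generation $t$.
Conversely, let $f\in\cS_t(gU)$.
The set $fK\cap gU$ is infinite, so it meets the interior of some $\Delta\in\cF_t$.
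This interior contains no endpoint of generation $t$, so $\Delta\subseteq f[0,1]\cap g\Delta_0$.
Thus $\Delta$ is covered by $f$ and by every map in $g\Psi$.
Maximality forces $f=g\phi$ for some $\phi\in\Psi$, and $\phi\in\Phi$ because $fK$ meets $gU$.

Finally, an endpoint of generation $t$ in $gU$ would come from a map in $g\Phi$, and would give an endpoint of generation $t_0$ in $U$.
There is none, so $g\Delta_0\in\cF_t$.
\end{proof}

We fix $t_0$, $\Delta_0$, $U$ and $\Phi$ for the rest of the paper.

\begin{corollary}\label{c:ess}
There is exactly one essential class, and $K\cap U\subseteq\Kess$.
If $\Delta$ is essential, then there are similarities $w$ and $\psi$ with $wU\subseteq\Delta^\circ$ and $\psi\Delta^\circ\subseteq U$ such that
\[
    \mu(wA)\asymp\mu(A)\quad(A\subseteq U),\qquad \mu(\psi A)\asymp\mu(A)\quad(A\subseteq\Delta^\circ).
\]
\end{corollary}
\begin{proof}
Every net interval has a descendant $w\Delta_0$ with $w\in\cS$ increasing.
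Hence $\cV(\Delta_0)$ can be reached from every vertex, and the vertices which can be reached from $\cV(\Delta_0)$ form the only essential class.
Every chain for a point of $K\cap U$ passes through $\Delta_0$, so such points lie in $\Kess$.
An essential $\Delta$ has the same neighbour set as some descendant of $\Delta_0$, which provides $\psi$.
Both estimates follow from Lemma~\ref{l:copy}(i).
\end{proof}

\subsection{A product inequality}
The next lemma replaces the analysis of matrix products.
The point is that its constants do not depend on $g$.

\begin{lemma}\label{l:product}
The following hold uniformly in $g\in\cS$ and $A\subseteq U$.
\begin{enumerate}
    \item $\mu(gA)\lesssim\mu(gU)\mu(A)$.
    \item There is $h\in\cS$, depending only on $g$, such that $h\Delta_0\subseteq gU$, $|h|\asymp|g|$ and $\mu(hA)\asymp\mu(gU)\mu(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:inv} and Lemma~\ref{l:max},
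\begin{equation}\label{e:cone}
    \mu(gA)=\sum_{\phi\in\Phi}c_\phi(g)\,\mu(\phi^{-1}A),\qquad c_\phi(g)=p_{|g|t_0}(g\phi)>0.
\end{equation}
Each $\mu(\phi^{-1}U)$ is positive, so taking $A=U$ gives $\mu(gU)\asymp\max_\phi c_\phi(g)$.
Taking $g$ to be the identity gives $\mu(A)\asymp\sum_\phi\mu(\phi^{-1}A)$.
These two estimates and \eqref{e:cone} prove (i).

For each $\phi\in\Phi$ the open set $\phi^{-1}U$ meets $K$, so we can fix $u_\phi\in\cS$ with $\phi u_\phi[0,1]\subseteq U$.
Given $g$, choose $\phi$ to maximize $c_\phi(g)$ and put $h=g\phi u_\phi$.
Then $h\Delta_0\subseteq gU$ and $|h|\asymp|g|$.
Apply \eqref{e:cone} to the set $\phi u_\phi A$ and keep only the term indexed by $\phi$. With \eqref{e:beta}, this gives
\[
    \mu(hA)\geq c_\phi(g)\,\mu(u_\phi A)\gtrsim\mu(gU)\mu(A).
\]
In the other direction, two applications of (i) give
\[
    \mu(hA)\lesssim\mu(gU)\,\mu(\phi u_\phi A)\lesssim\mu(gU)\mu(A).\qedhere
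\]
\end{proof}

\section{The multifractal formalism via convexity}
\subsection{Blocks and their types}
\begin{definition}
A \emph{block} of ratio $r$ is a non-empty finite set $\cA\subseteq\cS$ such that $|h|=r$ for all $h\in\cA$, and the intervals $h\Delta_0$ are pairwise disjoint subsets of $U$.
It has \emph{type} $(\alpha,s,\epsilon)$ if $\#\cA=r^{-s}$ and
\[
    r^{\alpha+\epsilon}\mu(A)\leq\mu(hA)\leq r^{\alpha-\epsilon}\mu(A)\qquad(h\in\cA,\ A\subseteq U).
\]
Let $\cR$ be the set of pairs $(\alpha,s)$ for which $(\alpha,s,0)$ is a limit of types of blocks, and put
\[
    \tR(q)=\inf_{(\alpha,s)\in\cR}(q\alpha-s).
\]
\end{definition}

Disjointness gives $0\leq s\leq1$.
Taking $A=U$ and using \eqref{e:beta} gives $-\epsilon\leq\alpha\leq\beta+\epsilon$.

\begin{lemma}\label{l:convex}
The set $\cR$ is a compact convex subset of $[0,\beta]\times[0,1]$.
\end{lemma}
\begin{proof}
It is closed by definition and satisfies the stated bounds.
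If $\cA$ and $\cA'$ are blocks of ratios $r$ and $r'$, then $\cA\cA'=\{hh':h\in\cA,h'\in\cA'\}$ is a block of ratio $rr'$ and cardinality $\#\cA\cdot\#\cA'$.
The defining inequalities multiply.
So $\cA^m(\cA')^{m'}$ has as a type the average of the two given types, with weights proportional to $m\log(1/r)$ and $m'\log(1/r')$.
These averages are dense in the segment joining the two types.
Thus the closure of the set of types is convex, and so is its slice $\cR$.
\end{proof}

\subsection{From packings to blocks}
\begin{proposition}\label{p:pack}
The set $\cR$ is non-empty. Moreover,
\[
    \tau(\mu,q)\geq\tR(q)\quad\text{for }q\geq0,\qquad \tau_U(\mu,q)\geq\tR(q)\quad\text{for }q<0.
\]
\end{proposition}
\begin{proof}
Fix $q$.
Let $t$ be small and let $B_j=B(x_j,t)$ be a packing centred in $K$, contained in $U$ if $q<0$.
We first find maps $g_j\in\cS$, for $j$ in a subset $J$ of the indices, such that $|g_j|\asymp t$, the sets $g_jU$ are disjoint subsets of $U$, and
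\begin{equation}\label{e:maps}
    \sum_j\mu(B_j)^q\lesssim\sum_{j\in J}\mu(g_jU)^q.
\end{equation}

If $q<0$, keep all the indices and use \eqref{e:ball} to choose $g_j\in\cS_t$ with $g_jU\subseteq B_j$.

If $q\geq0$, then by \eqref{e:inv} and \eqref{e:wsc} some $f_j\in\cS_t(B_j)$ has $p_t(f_j)\geq\mu(B_j)/N$.
Fix $u\in\cS$ with $u[0,1]\subseteq U$, and put $g_j=uf_j$.
By \eqref{e:beta} and \eqref{e:inv},
\[
    \mu(g_jU)\geq|u|^\beta p_t(f_j)\,\mu(U)\gtrsim\mu(B_j).
\]
Number the balls from left to right.
Since $f_jU\subseteq B(x_j,2t)$ and $x_{j+2}-x_j>4t$, the sets $g_jU$ with $j$ of a given parity are disjoint.
Let $J$ consist of the even or the odd indices, whichever contribute more to $\sum_j\mu(B_j)^q$.
This proves \eqref{e:maps}.

Now let $h_j$ be the map associated with $g_j$ by Lemma~\ref{l:product}(ii), and write $L=\log(1/t)$.
Sort the indices in $J$ into classes according to the two numbers
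\[
    |h_j|\qquad\text{and}\qquad\lfloor\log\mu(g_jU)\rfloor.
\]
The first has the form $\prod_i|r_i|^{n_i}$ with integers $0\leq n_i\lesssim L$.
The second takes $O(L)$ values, because $t^\beta\lesssim\mu(g_jU)\leq1$.
So there are $O(L^{\#\cI+1})$ classes.
Choose the class which contributes most to the right side of \eqref{e:maps}.

The maps $h_j$ in this class form a block of some ratio $r\asymp t$.
Write its cardinality as $r^{-s}$, and define $\alpha$ by $r^\alpha=\mu(g_jU)$ for one $j$ in the class.
Then $\mu(g_jU)\asymp r^\alpha$ throughout the class.
By Lemma~\ref{l:product}(ii) the block has type $(\alpha,s,\epsilon)$ with $\epsilon=O(1/L)$, and by \eqref{e:maps},
\[
    \sum_j\mu(B_j)^q\lesssim L^{\#\cI+1}\,r^{q\alpha-s}.
\]

Apply this along a sequence of packings with $t\to0$ which realizes the lower limit defining the relevant spectrum.
The types are bounded, so a subsequence converges to some $(\alpha,s,0)$.
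Then $(\alpha,s)\in\cR$, and the spectrum is at least $q\alpha-s$.
\end{proof}

\subsection{Dimensions of the level sets}
\begin{proposition}\label{p:moran}
If $(\alpha,s)\in\cR$, then $K(\mu,\alpha)\cap U$ is non-empty and has Hausdorff dimension at least $s$.
\end{proposition}
\begin{proof}
Take blocks $\cA_k$ with ratios $\rho_k$ and with types converging to $(\alpha,s,0)$.
Choose $0<\delta_k\leq\rho_k$ so that the closed $\delta_k$-neighbourhood of $h\Delta_0$ lies in $U$ for every $h\in\cA_k$.
Repeat the $k$th block $n_k$ times, where $\rho_k^{n_k}\leq\delta_{k+1}^k$, and relabel the resulting sequence.
The types still converge, and the products $R_k=\rho_1\cdots\rho_k$ now satisfy
\begin{equation}\label{e:slow}
    R_k\to0,\qquad \delta_{k+1}=R_k^{o(1)},\qquad R_{k+1}=R_k^{1+o(1)}.
\end{equation}

Call the sets $h_1\cdots h_kU$, with $h_i\in\cA_i$, the intervals of level $k$.
They are disjoint, they meet $K$, and the closure of each lies in an interval of the previous level.
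The points which belong to an interval of every level therefore form a non-empty compact set $F\subseteq K\cap U$.
Let $\lambda$ be the probability measure on $F$ giving equal mass to all intervals of the same level.
Multiply the defining relations of the first $k$ blocks.
Since weighted averages of the types have the same limit as the types, we obtain
\[
    \mu(I)=R_k^{\alpha+o(1)},\qquad \lambda(I)=R_k^{s+o(1)},
\]
uniformly over intervals $I$ of level $k$.

Let $x\in F$, and let $I_k$ be the interval of level $k$ containing $x$. Then
\[
    B(x,\delta_{k+1}R_k)\subseteq I_k\subseteq B(x,R_k).
\]
For small $t$, let $k$ be the last index with $\delta_{k+1}R_k\geq t$, and let $k'$ be the first index with $R_{k'}\leq t$.
Then $I_{k'}\subseteq B(x,t)\subseteq I_k$, and by \eqref{e:slow} both $R_k$ and $R_{k'}$ equal $t^{1+o(1)}$.
Hence $\diml\mu(x)=\alpha$ and $\diml\lambda(x)=s$.
The mass distribution principle gives $\dimH F\geq s$.
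\end{proof}

The matching upper bound is standard \cite[Thm.~4.1]{LN}. We include its proof.

\begin{lemma}\label{l:upper}
Let $\lambda$ be a finite Borel measure with compact support.
If $K(\lambda,\alpha)\neq\emptyset$, then $0\leq\dimH K(\lambda,\alpha)\leq q\alpha-\tau(\lambda,q)$ for every $q\in\R$.
\end{lemma}
\begin{proof}
We may assume $\tau(\lambda,q)>-\infty$. Let $\eta>0$.
The level set is a countable union of non-empty sets $X$, on each of which $\lambda(B(x,t))^q\geq t^{q\alpha+\eta}$ for all $t$ below a common threshold.
For small $t$, a $t$-packing centred in $X$ has $q$th moment sum at most $t^{\tau(\lambda,q)-\eta}$, and so has at most $t^{\tau(\lambda,q)-q\alpha-2\eta}$ members.
The upper box dimension of $X$ is thus at most $q\alpha-\tau(\lambda,q)+2\eta$.
Use countable stability of Hausdorff dimension and let $\eta\to0$.
\end{proof}

\subsection{Weak regularity and negative moments}
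When $q<0$, we must rule out balls which meet $E$ in a set of very small measure.
This is the only purpose of weak regularity.

\begin{lemma}\label{l:reg}
Let $E=\Delta_1\cup\cdots\cup\Delta_n$ be a union of essential net intervals, and let $X\subseteq E\cap K$ and $\epsilon\in(0,1)$.
Suppose that, for all small $t$, the set $E\cap K$ meets $B(x,t)\setminus B(x,\epsilon t)$ for every $x\in X$.
Then for $q<0$, uniformly over $t$-packings $\{B_j\}$ centred in $X$,
\[
    \sum_j\mu(E\cap B_j)^q\leq t^{\tR(q)-o(1)}.
\]
\end{lemma}
\begin{proof}
Write $B_j=B(x,t)$, and choose $x'\in E\cap K$ with $\epsilon t/2<|x-x'|\leq t/2$.
The balls of radius $\epsilon t/4$ about $x$ and $x'$ are disjoint subsets of $B_j$.
For small $t$, the ball $B_j$ contains at most one of the finitely many ends of $\Delta_1,\dots,\Delta_n$.
So one of the two smaller balls, say $B_j'$, contains none of them, and therefore lies in some $\Delta_i^\circ$.

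Let $\psi_i\colon\Delta_i^\circ\to U$ be the similarity from Corollary~\ref{c:ess}. Then
\[
    \mu(E\cap B_j)^q\leq\mu(B_j')^q\asymp\mu(\psi_iB_j')^q.
\]
For each $i$, the balls $\psi_iB_j'$ assigned to $i$ are disjoint, centred in $K$, contained in $U$, and of radius $|\psi_i|\epsilon t/4$.
Apply Proposition~\ref{p:pack} to each of these families and sum over $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
We divide the proof into four parts.

\medskip\noindent
\emph{Part 1. The $L^q$-spectrum.}
Let $w\colon U\to\Delta_1^\circ$ be the similarity from Corollary~\ref{c:ess}.
Since $\nu=\mu$ on $\Delta_1^\circ$, it maps $K(\mu,\alpha)\cap U$ into $K(\nu,\alpha)$.
By Proposition~\ref{p:moran} and Lemma~\ref{l:upper}, for all $(\alpha,s)\in\cR$ and $q\in\R$,
\begin{equation}\label{e:sandwich}
    K(\nu,\alpha)\neq\emptyset\qquad\text{and}\qquad s\leq\dimH K(\nu,\alpha)\leq q\alpha-\tau(\nu,q).
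\end{equation}
In particular, $\tau(\nu,q)\leq\tR(q)$.

For $q\geq0$, Proposition~\ref{p:pack} and the inequality $\nu\leq\mu$ give $\tR(q)\leq\tau(\mu,q)\leq\tau(\nu,q)$.
For $q<0$, Lemma~\ref{l:reg} with $X=E\cap K$ gives $\tR(q)\leq\tau(\nu,q)$.
Hence $\tau(\nu,\cdot)=\tR$, which does not depend on $E$, and $\tau(\nu,q)=\tau(\mu,q)$ for $q\geq0$.

\medskip\noindent
\emph{Part 2. Statement (i).}
Let $[a,b]$ be the projection of $\cR$ onto the first coordinate.
Put $f(\alpha)=\max\{s:(\alpha,s)\in\cR\}$ for $\alpha\in[a,b]$, and $f=-\infty$ elsewhere.
By Lemma~\ref{l:convex}, $f$ is concave and upper semicontinuous.
Part~1 says that $\tau(\nu,\cdot)=f^*$, so $\tau^*(\nu,\cdot)=f$ by biconjugation.
Since $0\leq f\leq1$ on $[a,b]$, we also have $\alpha_{\min}=a$ and $\alpha_{\max}=b$.

For $\alpha\in[a,b]$, take $s=f(\alpha)$ and the infimum over $q$ in \eqref{e:sandwich}.
This shows that $K(\nu,\alpha)$ is non-empty and has dimension $\tau^*(\nu,\alpha)$.
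For $\alpha\notin[a,b]$ we have $\tau^*(\nu,\alpha)=-\infty$, so $K(\nu,\alpha)$ is empty by Lemma~\ref{l:upper}.

\medskip\noindent
\emph{Part 3. Statement (iii).}
By Proposition~\ref{p:moran}, every $\alpha\in[a,b]$ is the local dimension of $\mu$ at a point of $K\cap U\subseteq\Kess$.
It remains to show that $a\leq\dimll\mu(x)$ and $\dimul\mu(x)\leq b$ for every $x\in\Kess$.

The non-essential net intervals containing $x$ form a locally finite tree with no infinite chain, so there are finitely many of them.
Thus, in some generation, all net intervals containing $x$ are essential.
Their union $E'$ contains a neighbourhood of $x$ in $K$.
Since $K$ is weakly regular, Lemma~\ref{l:reg} applies to $E'$ with $X=\{x\}$.
Using that lemma for $q<0$ and Proposition~\ref{p:pack} for $q>0$, we obtain
\[
    \mu(B(x,t))^q\leq t^{\tR(q)-o(1)}.
\]
So $\dimll\mu(x)\geq\tR(q)/q$ for $q>0$, and $\dimul\mu(x)\leq\tR(q)/q$ for $q<0$.
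Let $q\to+\infty$ and $q\to-\infty$, respectively.

\medskip\noindent
\emph{Part 4. Statement (ii).}
By (iii), the local dimensions in question belong to $[a,b]$.
Given $\alpha\in[a,b]$, choose a block $\cA$ of type $(\alpha',s',\epsilon)$ with $|\alpha'-\alpha|+\epsilon$ as small as we wish.
The block $\cA^2$ has the same type and contains an increasing map $h$.
Let $x$ be the fixed point of $h$. Then $x\in K\cap U\subseteq\Kess$.

By Lemma~\ref{l:max}, the sets $h^k\Delta_0$ are nested net intervals with a common neighbour set.
Each contains $x$ in its interior, so $x$ has only one symbolic representation, and its chain passes through all of them.
By Lemma~\ref{l:copy}(ii), the map $h^k$ carries the chain from $\Delta_0$ to $h\Delta_0$ onto the chain from $h^k\Delta_0$ to $h^{k+1}\Delta_0$, and the two chains give the same path.
Hence $x$ is periodic.

Put $m_k=\mu(h^kU)$.
Lemma~\ref{l:product}(i) gives $m_{k+l}\lesssim m_km_l$, so $k^{-1}\log m_k$ converges by Fekete's subadditive lemma.
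For some $\delta>0$ we have $B(x,\delta|h|^k)\subseteq h^kU\subseteq B(x,|h|^k)$ for all $k$.
Therefore
\[
    \diml\mu(x)=\lim_{k\to\infty}\frac{\log m_k}{k\log|h|}
\]
exists.
By the definition of type, it lies in $[\alpha'-\epsilon,\alpha'+\epsilon]$.
This proves (ii) and completes the proof of the theorem.\qed

\end{document}
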